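\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\PS}{\mathsf{PSPACE}}

\numberwithin{equation}{section}

\begin{document}

\title[The characterization problem for number systems]{The characterization problem for canonical number systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p\in\Z[x]$ be monic with $p(0)\ge2$. It is called a \emph{CNS polynomial} if every residue class modulo $p$ contains a polynomial with coefficients in $\{0,\ldots,p(0)-1\}$. A long-standing problem asks whether CNS polynomials can be characterized by algebraic conditions on their coefficients and roots. We answer it in the negative. For every sufficiently large $d$, no finite combination of semialgebraic conditions and congruences describes the CNS polynomials of degree $d$, and recognizing them is $\PS$-complete, even among irreducible polynomials. If the degree may vary, the problem is $\PS$-complete already under the dominant condition and with coefficients written in unary. As an application we show that recognizing Matula's basic digit sets and de Bruijn's periodic basic sequences is $\PS$-complete as well.
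\end{abstract}

\maketitle

\section{Introduction}

This paper determines how hard it is to recognize the bases of canonical number systems. We show that the carries in such a system can perform arbitrary computations in polynomial space, even if the degree of the base is fixed. This settles the characterization problem for these systems in the negative.

Let $p=x^d+p_{d-1}x^{d-1}+\cdots+p_0\in\Z[x]$ with $p_0\ge2$, and put $p_d=1$. Following Peth\H{o}~\cite{P91}, we call $p$ a \emph{CNS polynomial} if every element of $\Z[x]$ is congruent modulo $p$ to a polynomial with coefficients in $\{0,\ldots,p_0-1\}$. For $d=2$ this happens if and only if $-1\le p_1\le p_0$, by results of K\'atai and Kov\'acs~\cite{KK1,KK2}, Gilbert~\cite{G81}, and Brunotte~\cite{B01}. Gilbert proposed a list of inequalities for $d=3$, to which Akiyama, Brunotte, and Peth\H{o}~\cite{ABP} found counterexamples. In arbitrary degree, Kov\'acs~\cite{K81} gave the sufficient condition $p_0\ge p_1\ge\cdots\ge p_d$. The \emph{characterization problem}, in the formulation of Kirschenhofer and Thuswaldner~\cite[Section~2.2]{KT}, asks whether CNS polynomials can be described by algebraic conditions on their coefficients and roots (see also~\cite{B12}).

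Two kinds of general results were available. First, the CNS property is decidable. This holds for matrix number systems by Vince~\cite{V93}, and for number systems over orders by Peth\H{o} and Thuswaldner~\cite[Theorem~2.9]{PT} and Evertse {\it et al.}~\cite{EGPT}. These procedures inspect a set of lattice points which can be exponentially large. Second, Akiyama {\it et al.}~\cite{ABBPT} embedded the problem in the theory of shift radix systems. The set of real parameters for which a shift radix system has the finiteness property is intricate already in the plane (see Weitzer~\cite{W15}). This suggests that the problem is difficult. However, CNS polynomials correspond only to special rational parameters, and we know of no earlier result that rules out an algebraic characterization or gives a complexity lower bound.

We construct polynomials whose carries imitate a given machine with counters (Theorem~\ref{th:sim}). The degree depends only on the program, while the input enters through the coefficients. The main difficulty is that the CNS property concerns \emph{all} initial values, most of which do not encode a state of the machine. The construction therefore has to force every periodic carry sequence to follow the program. We deduce that in each sufficiently large degree the recognition of CNS polynomials is $\PS$-complete (Theorem~\ref{th:fixed}), and that no algebraic characterization exists, even if congruences are allowed (Theorem~\ref{th:alg}). The second statement does not depend on any conjecture from complexity theory.

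Much of the literature assumes the \emph{dominant condition}
\begin{equation}\label{eq:dom}
p_0>|p_1|+\cdots+|p_d|.
\end{equation}
Under this assumption, sufficient conditions and complete answers in small degrees were obtained in the work of Akiyama and Peth\H{o}~\cite{AP}, Akiyama and Rao~\cite{AR}, and Scheicher and Thuswaldner~\cite{ST}. Theorem~\ref{th:dom} shows that in unbounded degree this case is as hard as the general one.

The same question for number systems in $\Z$ is older. In 1950 de Bruijn~\cite{dB50} studied the periodic sequences $(d_k)$ of odd integers for which every integer is uniquely a sum of finitely many of the numbers $d_k2^k$. Periods two and three are treated further in~\cite{dB64,Woo}. General digit sets for an integer base were investigated by Matula~\cite{M82} and van de Woestijne~\cite{vdW}. In Theorem~\ref{th:Z} we prove that both recognition problems are $\PS$-complete, even for digit sets that consist of two intervals.

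\section{Number systems and periodic sequences}

This section collects the definitions and supplies the upper bounds for our completeness results. Polynomials are given by the list of all their coefficients. Integers are written in binary unless stated otherwise. Completeness refers to many-one reductions in polynomial time. We use the maximum norm on $\R^k$ and the associated operator norm.

\begin{definition}[Number system]
A matrix or polynomial is \emph{expanding} if all its eigenvalues or roots have modulus greater than $1$. A \emph{number system} is a pair $(M,\D)$, where $M$ is an expanding integer $k\times k$ matrix and $\D\ni0$ is a set of representatives of $\Z^k/M\Z^k$. It has the \emph{finiteness property} if every $z\in\Z^k$ is a finite sum $\sum_{j\ge0}M^jd_j$ with $d_j\in\D$.
\end{definition}

CNS polynomials are expanding (see \cite{P91} or \cite[Proposition~2.8]{PT}). An expanding $p$ with $p_0\ge2$ is a CNS polynomial if and only if multiplication by $x$ on $\Z[x]/(p)$, with the digits $0,\ldots,p_0-1$, has the finiteness property.

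The \emph{backward division map} is $\Phi(z)=M^{-1}(z-d)$, where $d\in\D$ is congruent to $z$. A point has a finite expansion if and only if its orbit reaches $0$. Put $S=\sum_{j\ge1}\|M^{-j}\|$. Since $\Phi^j(z)-M^{-j}z$ has norm at most $S\max_{d\in\D}\|d\|$, every orbit is eventually periodic, and all periodic points obey this bound. Thus the finiteness property means that $0$ is the only periodic point. The next result is a quantitative form of the test in~\cite{V93}.

\begin{proposition}\label{prop:upper}
The set of CNS polynomials belongs to $\PS$. So does the finiteness property for any class of number systems in which $M$ is given explicitly, the digits have polynomially many bits, and $\Phi$ is computable in polynomial time.
\end{proposition}

\begin{proof}
Let $A=\|M\|$ and let $\lambda$ be an eigenvalue of $M$. The positive algebraic integer $\lambda\bar\lambda-1$ is an eigenvalue of $M\otimes M-I$. It therefore has at most $k^2$ conjugates, all of modulus at most $A^2+1$. As its norm is a nonzero integer, we get $|\lambda|-1\ge\gamma:=(A^2+1)^{-k^2-1}$. We have
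\[
\sum_{j\ge0}M^{-j-1}x^j=\operatorname{adj}(M-xI)\prod_\lambda(\lambda-x)^{-1}.
\]
The sum of the moduli of the coefficients of a power series is submultiplicative. It equals $(|\lambda|-1)^{-1}$ for $(\lambda-x)^{-1}$, and it is at most $(A+1)^k$ for each entry of the adjugate. Hence $S\le k^2(A+1)^k\gamma^{-k}$.

So the periodic points lie in an explicit box whose points have polynomially many bits. For each nonzero point of this box we iterate $\Phi$ until the orbit returns, leaves the box, or has made as many steps as the box has points. This needs only polynomial space. For a polynomial one first checks that it is expanding, which the Schur--Cohn determinants do in polynomial time.
\end{proof}

In Brunotte's basis of $\Z[x]/(p)$ the map $\Phi$ sends $(z_0,\ldots,z_{d-1})$ to $(z_1,\ldots,z_d)$, where the integer $z_d$ is determined by $0\le p_dz_0+\cdots+p_0z_d<p_0$; see \cite[Section~3]{ABBPT} or \cite[Section~2.2]{KT}. This gives the following known criterion.

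\begin{lemma}\label{lem:crit}
A monic expanding $p\in\Z[x]$ with $p_0\ge2$ is a CNS polynomial if and only if the zero sequence is the only periodic integer sequence $(u_m)_{m\in\Z}$ with
\begin{equation}\label{eq:rec}
0\le\sum_{i=0}^dp_iu_{m-i}<p_0\qquad(m\in\Z).
\end{equation}
\end{lemma}

We also record a simple way to ensure irreducibility.

\begin{lemma}\label{lem:irr}
If $p\in\Z[x]$ is monic and expanding, $p_0$ is a power of $2$, and $p_1$ is odd, then $p$ is irreducible.
\end{lemma}

\begin{proof}
The constant term of a nonconstant monic factor divides $p_0$ and has modulus greater than $1$, so it is even. A product of two such factors has an even linear coefficient.
\end{proof}

\section{Polynomials attached to counter machines}\label{sec:sim}

We now attach polynomials to machines that have only one type of instruction. The main result of the section, Theorem~\ref{th:sim}, reads off the CNS property from the behavior of the machine.

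\begin{definition}[Threshold machine]
A \emph{threshold machine} has $T\ge2$ counters $c_0,\ldots,c_{T-1}$ with values in $\Z$ and a finite set of instructions. Each instruction $\iota$ is of the form $[r,\theta;\iota^+,\iota^-]$, where the \emph{threshold} $\theta$ is a positive integer. If $c_r<\theta$, it adds $1$ to $c_r$ and passes to the instruction $\iota^+$. Otherwise it subtracts $1$ from $c_r$ and passes to $\iota^-$. There is a \emph{start instruction} $\alpha$ and a different \emph{final instruction} $\omega=[0,1;\omega,\omega]$. The \emph{shape} of the machine consists of all these data except the thresholds.
\end{definition}

A run may begin at any instruction with any counter values. Fix a machine and an integer $\Theta$ that is at least as large as all its thresholds. We consider two properties.
\begin{itemize}
\item[(A)] There is a periodic run which avoids $\omega$ and keeps all counters in $[0,\Theta]$.
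\item[(R)] Every run reaches $\omega$. Every run beginning at $\alpha$ has all counters equal to $0$ when it first reaches $\omega$.
\end{itemize}

An instruction $\iota=[r,\theta;\iota^+,\iota^-]$ has two \emph{moves} $(\iota,+)$ and $(\iota,-)$, which \emph{lead to} $\iota^+$ and $\iota^-$, respectively. Put
\[
\varphi(\iota,+)=r,\quad \varphi(\iota,-)=r+T,\qquad
\tau(\iota,+)=\theta,\quad \tau(\iota,-)=1-\theta.
\]
We add a formal move $*$ which leads to $\alpha$ and has $\varphi(*)=0$.

A \emph{label} is a triple $\lambda=(\mu,\mu',j)$, where $\mu$ is a move, $\mu'$ is a move of the instruction to which $\mu$ leads, and $j\in\{0,1,2\}$. We call $\mu'$ the move of $\lambda$ and $j=j(\lambda)$ its \emph{layer}, and we write $\tau(\lambda)=\tau(\mu')$. The two labels $(*,\mu',0)$ are the \emph{start labels}. The labels $(\mu,(\omega,-),1)$ are \emph{terminal} and have no successors. Every other label $(\mu,\mu',j)$ has the two \emph{successors} $(\mu',\mu'',j+1\bmod3)$. We write $\lambda\to\lambda'$ if $\lambda'$ is a successor of $\lambda$. Because of the layers, $\lambda\to\lambda'$ and $\lambda'\to\lambda$ never hold together.

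List the labels as $\lambda_1,\ldots,\lambda_L$ so that the start labels come first and all labels of layer $1$ precede all labels of layer $2$. Put
\[
C=2T(4^L+1),\qquad d_0=13T+6C.
\]
These numbers depend only on the shape. Given $d\ge d_0$, put $e=d-T$ and let $G$ be the least multiple of $2T$ greater than $e/3$. Then
\begin{equation}\label{eq:G}
2G+2C\le e<3G.
\end{equation}
For $\lambda_i=(\mu,\mu',j)$ let $\delta_i\in[0,2T)$ be the residue of $\varphi(\mu')-\varphi(\mu)$ modulo $2T$, and define the \emph{gap}
\[
g(\lambda_i)=G+2T\cdot4^i+\delta_i .
\]
The gaps increase with $i$ and lie in $[G,G+C)\subset[G,2G)$. A sum of two gaps lies in $[2G,e)$. It determines its summands up to order, because the numbers $4^i+4^{i'}$ with $i\le i'$ are distinct multiples of $4$.

Put $E=5L\Theta$ and $J=2E+1$. For $1\le i\le e$ define the \emph{weights}
\begin{equation}\label{eq:w}
w_i=\begin{cases}
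\tau(\lambda)+2j(\lambda)\Theta&\text{if }i=g(\lambda),\\
-2j(\lambda')\Theta&\text{if }i=g(\lambda)+g(\lambda')\text{ with }\lambda\to\lambda',\\
-1&\text{if }i=e,\\
-J&\text{otherwise.}
\end{cases}
\end{equation}
Only gaps can have positive weight, and the positive weights have sum at most $E$. Finally, choose an integer $p_0\ge4eJ$ and set
\begin{equation}\label{eq:p}
\rho(x)=p_0-\sum_{i=1}^ew_ix^i,\qquad p(x)=(1+x^T)\rho(x)-x^T.
\end{equation}

\begin{theorem}\label{th:sim}
The polynomial $p$ in \eqref{eq:p} is monic and expanding of degree $d$. It is not a CNS polynomial if the machine satisfies {\rm(A)}, and it is a CNS polynomial if the machine satisfies {\rm(R)}.
\end{theorem}

For an integer sequence $(u_m)$ we write
\[
v_m=u_m+u_{m-T},\qquad a_m=\sum_{i=1}^ew_iv_{m-i},\qquad s_m=a_m+u_{m-T}.
\]
Then \eqref{eq:rec} reads $0\le p_0v_m-s_m<p_0$, that is,
\begin{equation}\label{eq:v}
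v_m=\lceil s_m/p_0\rceil\qquad(m\in\Z).
\end{equation}
We call $m$ a \emph{pulse} if $v_m=1$. The proof of the theorem rests on the following a priori bounds.

\begin{lemma}\label{lem:bounds}
Let $(u_m)$ be a nonzero periodic solution of \eqref{eq:v}.
\begin{itemize}
\item[(i)] We have $v_m\in\{0,1\}$, and $m$ is a pulse if and only if $s_m>0$.
\item[(ii)] There is a pulse.
\item[(iii)] If $a_m\le K$ for all pulses $m$, then $|u_{m-T}|\le K$ for all pulses $m$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $A=\max|a_m|$ and $V=\max|v_m|$, so that $A\le eJV\le p_0V/4$. Let $y^+$ and $y^-$ be the largest and the smallest value of $u$ on one residue class modulo $T$, and put $\sigma=y^++y^-$. We have
\[
u_m=\lceil(u_{m-T}+a_m)/p_0\rceil-u_{m-T}.
\]
The right side is nonincreasing in the integer $u_{m-T}$ and nondecreasing in $a_m$. Hence
\[
\lceil(y^+-A)/p_0\rceil\le\sigma\le\lceil(y^-+A)/p_0\rceil .
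\]
If $\sigma\le0$, then $y^+\le A+p_0\sigma\le A+\sigma$. If $\sigma\ge1$, then $y^-\ge1-A+p_0(\sigma-1)\ge\sigma-A$. In both cases $-A\le y^-\le y^+\le A$. Thus $|s_m|\le2A\le p_0V/2$ for all $m$. This gives $V\le\lceil V/2\rceil$, so $V\le1$ and $|s_m|\le p_0/2$. Now (i) follows from \eqref{eq:v}.

If there is no pulse, then $u_m=-u_{m-T}$ and $u_{m-T}=s_m\le0$ for all $m$. Hence $u=0$, which proves (ii).

By (i), $|u_m|=|u_{m-T}|$ unless $m$ is a pulse. At a pulse, $|u_m|=|u_{m-T}|+1$ if $u_{m-T}\le0$, and $|u_m|=|u_{m-T}|-1$ otherwise. So on a residue class containing a pulse, the periodic sequence $|u_m|$ is not constant, and it attains its maximum at a pulse $m$ with $u_{m-T}\le0$. There $s_m>0$ gives $|u_{m-T}|<a_m$, hence $|u_m|\le a_m\le K$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sim}]
Since $w_e=-1$, the polynomial $p$ is monic of degree $e+T=d$. For $|x|\le1$ we have $\operatorname{Re}\rho(x)\ge3p_0/4>1/2$, and so $|\rho(x)-1|<|\rho(x)|$. Hence $p=\rho+x^T(\rho-1)$ has no zero in the closed unit disk.

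We first explain how a sequence $u$ with all $v_t\in\{0,1\}$ encodes counters. For $0\le r<T$ and $t\in\Z$, let $t'\le t$ be maximal with $t'\equiv r\pmod T$. Put $c_r(t)=u_{t'}$ if $t'\equiv r\pmod{2T}$, and $c_r(t)=-u_{t'}$ otherwise. Then
\begin{equation}\label{eq:counter}
\begin{aligned}
c_r(t)&=c_r(t-1)+v_t,& u_{t-T}&=-c_r(t-1)&&\text{if }t\equiv r\pmod{2T},\\
c_r(t)&=c_r(t-1)-v_t,& u_{t-T}&=c_r(t-1)&&\text{if }t\equiv r+T\pmod{2T},
\end{aligned}
\end{equation}
and $c_r$ does not change at other times. Let $\mu$ be a move of an instruction $\iota$. A pulse at a time $t\equiv\varphi(\mu)\pmod{2T}$ changes the counters as $\mu$ does. Moreover, \eqref{eq:counter} gives the following test.
\begin{itemize}
\item[(T)] If $t\equiv\varphi(\mu)\pmod{2T}$ and $a_t=\tau(\mu)$, then $s_t>0$ if and only if $\mu$ is the move which $\iota$ makes on the counter values $c_r(t-1)$.
\end{itemize}

Suppose now that any two pulses have distance at least $G$. We say that a pulse \emph{has label} $\lambda$ if its distance from the preceding pulse is $g(\lambda)$, and that it is \emph{initial} if this distance is at least $2G$. Let $m$ be a pulse, let $t=m+g(\lambda')$, and suppose that there is no pulse strictly between $m$ and $t$. Recall that $e<3G$. If $m$ is initial, then $a_t=w_{g(\lambda')}$, and this equals $\tau(\lambda')$ when $\lambda'$ is a start label. If $m$ has label $\lambda$, then $a_t=w_{g(\lambda')}+w_{g(\lambda)+g(\lambda')}$, that is,
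\begin{equation}\label{eq:cases}
a_t=\begin{cases}
\tau(\lambda')&\text{if }\lambda\to\lambda',\\
\tau(\lambda')-2\Theta&\text{if }\lambda'\to\lambda\text{ and }j(\lambda)\ne0,\\
\tau(\lambda')+4\Theta&\text{if }\lambda'\to\lambda\text{ and }j(\lambda)=0,\\
w_{g(\lambda')}-J&\text{otherwise.}
\end{cases}
\end{equation}
In the third case $\lambda'$ has layer $2$, whereas $\lambda$ has two successors of layer $1$. So in that case $g(\lambda')$ exceeds the gaps of both successors of $\lambda$.

\medskip
Assume (A), and let $(\mu_i)_{i\in\Z}$ be the moves of the periodic run. The labels $\kappa_i=(\mu_{i-1},\mu_i,i\bmod3)$ satisfy $\kappa_i\to\kappa_{i+1}$. Define $m_0=\varphi(\mu_0)$ and $m_i-m_{i-1}=g(\kappa_i)$, so that $m_i\equiv\varphi(\mu_i)\pmod{2T}$. For $m_i\le t<m_{i+1}$ let $c_r(t)$ be the value of the $r$-th counter after the move $\mu_i$. Put $u_t=c_r(t)$ if $t\equiv r$, and $u_t=-c_r(t)$ if $t\equiv r+T\pmod{2T}$. Then $u$ is periodic and $v$ is the indicator function of $\{m_i:i\in\Z\}$. In particular $u\ne0$.

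Since $|s_t|\le eJ+\Theta<p_0$, equation \eqref{eq:v} will follow once we know that $s_t>0$ exactly for the times $t=m_i$. By \eqref{eq:cases} and (T) we have $s_{m_i}>0$. Let $m_i<t<m_{i+1}$. If $t-m_i$ is not a gap, or if we are in the fourth case of \eqref{eq:cases}, then $s_t\le\Theta+E-J<0$. In the first case $\lambda'$ is the successor of $\kappa_i$ different from $\kappa_{i+1}$, and $s_t\le0$ by (T). In the second case $s_t\le\Theta+\Theta-2\Theta=0$. The third case cannot occur before $m_{i+1}$. So $u$ solves \eqref{eq:v}, and $p$ is not a CNS polynomial by Lemma~\ref{lem:crit}.

\medskip
Assume (R), and suppose that $u$ is a nonzero periodic solution of \eqref{eq:v}. By Lemma~\ref{lem:bounds} the pulses form a nonempty periodic set, and $|u_{m-T}|\le E$ at each pulse $m$. If two pulses $m-i$ and $m$ had $w_i=-J$, then $s_m\le2E-J<0$, which is impossible. Hence the distance between consecutive pulses is either a gap or at least $2G$. Thus every pulse has a label or is initial, and the fourth case of \eqref{eq:cases} never produces a pulse.

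Let $m$ be a pulse which is initial or has a nonterminal label $\lambda$. Its \emph{options} are the two start labels in the first case, and the two successors of $\lambda$ in the second. Let $\mu$ be $*$ or the move of $\lambda$, respectively. After shifting the sequence we may assume that $m\equiv\varphi(\mu)\pmod{2T}$. Exactly one option $\lambda'$ carries the move that the machine makes after $\mu$ on the counter values $c_r(m)$. If there is no pulse strictly between $m$ and $m+g(\lambda')$, then $m+g(\lambda')$ is a pulse by (T). So
\begin{equation}\label{eq:force}
\text{the pulse following }m\text{ is at most }m+g(\lambda').
\end{equation}
By the ordering of the gaps, an initial pulse is therefore followed by a pulse with a start label. For the same reason the third case of \eqref{eq:cases} never produces a pulse.

An initial pulse $t$ has $a_t\le0$, because $w_i\le0$ for $i\ge2G$. It follows that $a_t\le\Theta$ for all pulses $t$. A second application of Lemma~\ref{lem:bounds}(iii) now gives $|u_{t-T}|\le\Theta$ for all pulses $t$. Therefore the second case of \eqref{eq:cases} never produces a pulse either.

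We have shown that a pulse with a terminal label is followed by an initial pulse, and that every other pulse is followed by a pulse labeled with one of its options. By (T), \eqref{eq:counter}, and the choice of the gaps modulo $2T$, the pulses after any given one describe a run of the machine until a terminal label occurs. By (R) this run reaches $\omega$. From some point on it then alternates between the moves $(\omega,+)$ and $(\omega,-)$, while the layer has period $3$. So a terminal label does occur, and consequently there is an initial pulse.

The run that follows this initial pulse begins at $\alpha$. It reaches $\omega$ with all counters equal to $0$, so all counters vanish again after each move $(\omega,-)$. In particular they vanish after the pulse with the terminal label. The next pulse $t$ is initial. It satisfies $a_t\le0$, and $u_{t-T}=0$ by \eqref{eq:counter}. This contradicts $s_t>0$. By Lemma~\ref{lem:crit}, $p$ is a CNS polynomial.
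\end{proof}

\section{CNS polynomials of fixed degree}

In this section we derive our two main results from Theorem~\ref{th:sim}.

\begin{theorem}\label{th:fixed}
There is $d_1$ such that for every $d\ge d_1$ the set of CNS polynomials of degree $d$ is $\PS$-complete. It remains so if the input is restricted to irreducible expanding polynomials.
\end{theorem}

We identify a monic polynomial of degree $d$ with $(p_0,\ldots,p_{d-1})\in\Z^d$. A set of such polynomials has an \emph{algebraic characterization} if it is a finite Boolean combination of sets $X\cap\Z^d$, with $X\subset\R^d$ semialgebraic, and of residue classes modulo positive integers. By the Tarski--Seidenberg theorem, this covers all conditions built from polynomial equations and inequalities in the coefficients and in the real and imaginary parts of the roots.

\begin{theorem}\label{th:alg}
There is $d_2$ such that for every $d\ge d_2$ the set of CNS polynomials of degree $d$ has no algebraic characterization.
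\end{theorem}

Both proofs use ordinary counter machines in the sense of Minsky~\cite{Minsky}. Such a machine has finitely many counters with nonnegative values. A step either increments a counter, or tests a counter for zero, decrements it if it is nonzero, and branches accordingly. At the beginning one counter holds the input $N\ge1$ and the others are zero. The machine halts by accepting or rejecting.

\begin{lemma}\label{lem:compile}
For every counter machine $\mathcal C$ there are threshold machines $\mathcal M(N,\Theta)$, $1\le N\le\Theta$, of one common shape, with the following properties. The threshold of each instruction is one of the three functions $1$, $N$, $\Theta$. If $\mathcal C$ halts on the input $N$ within $\Theta-N$ steps, then $\mathcal M(N,\Theta)$ satisfies {\rm(A)} if $\mathcal C$ accepts and {\rm(R)} if $\mathcal C$ rejects.
\end{lemma}

\begin{proof}
We use the following blocks acting on a counter $c_r$. Each is entered at $X$.
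\[
\begin{array}{lll}
\text{clear:}&X=[r,1;Y,X],&Y=[r,1;Y,\text{exit}],\\
\text{load:}&X=[r,N;X,Y],&Y=[r,N;\text{exit},\text{exit}],\\
\text{increment:}&X=[r,\Theta;\text{exit},\text{exit}],&\\
\text{test:}&X=[r,1;Y,\text{exit}_1],&Y=[r,1;\text{exit}_0,\text{exit}_0].
\end{array}
\]
Each block is left after finitely many moves, from each of its instructions and for every integer value of $c_r$. The first block turns any value into $0$. The second turns $0$ into $N$. The third increments values below $\Theta$. The fourth decrements a positive value and leaves through $\text{exit}_1$, while it preserves the value $0$ and leaves through $\text{exit}_0$.

The machine $\mathcal M(N,\Theta)$ has the counters of $\mathcal C$ and one more counter, the clock. Beginning at $\alpha$, it clears all counters, loads $N$, and simulates $\mathcal C$ by means of the last two blocks. Before each simulated step it applies an instruction with threshold $\Theta$ to the clock. It proceeds if the clock is incremented, and it aborts the simulation otherwise. If $\mathcal C$ accepts, it returns to $\alpha$. If $\mathcal C$ rejects or the simulation is aborted, it clears all counters by a second series of blocks and passes to $\omega$.

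Because of the clock, no run stays in the simulation forever, whatever its initial values are. So every run reaches $\alpha$ or $\omega$. Suppose that $\mathcal C$ halts within $\Theta-N$ steps. Then in a run beginning at $\alpha$ the simulation is correct and is not aborted. If $\mathcal C$ rejects, this gives (R). If $\mathcal C$ accepts, the run beginning at $\alpha$ with zero counters avoids $\omega$. Its counters stay in $[0,\Theta]$, since all thresholds lie in $[1,\Theta]$. It is therefore eventually periodic, which gives (A).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fixed}]
Membership in $\PS$ is Proposition~\ref{prop:upper}. Fix a $\PS$-complete set $\mathcal S$ of positive integers. A Turing machine working in space $\ell$ can be simulated by a counter machine with counters of size $2^{O(\ell)}$, by storing the two halves of the tape as integers (Fischer, Meyer, and Rosenberg~\cite{FMR}). A halting run does not repeat a configuration. So there are a polynomial $q$ with positive integer coefficients and a counter machine $\mathcal C$ which halts on each $n$-bit input $N$ within $2^{q(n)}$ steps and rejects exactly the elements of $\mathcal S$.

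Let $d_1$ be the number $d_0$ belonging to the shape given by Lemma~\ref{lem:compile}, and let $d\ge d_1$. Given $N$, put $\Theta=N+2^{q(n)}$ and form the polynomial \eqref{eq:p} for $\mathcal M(N,\Theta)$. Take for $p_0$ the least power of $2$ with $p_0\ge4eJ$. This takes time polynomial in $n$. By Theorem~\ref{th:sim}, $p$ is expanding of degree $d$, and it is a CNS polynomial if and only if $N\in\mathcal S$. As $p_1=J$ is odd, $p$ is irreducible by Lemma~\ref{lem:irr}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:alg}]
Repeated halving gives a counter machine $\mathcal C$ which rejects exactly the powers of $2$ and halts within $cN$ steps, for some integer $c$. Let $d_2$ be the corresponding number $d_0$, and let $d\ge d_2$. Let $P_N$ be the polynomial \eqref{eq:p} for $\mathcal M(N,\Theta)$, with $\Theta=(c+1)N$ and $p_0=4eJ$. By Theorem~\ref{th:sim}, $P_N$ is a CNS polynomial if and only if $N$ is a power of $2$.

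By \eqref{eq:w}, the coefficients of $P_N$ are affine functions of $N$ with integer coefficients. A semialgebraic subset of a line is a finite union of points and intervals. Hence the set of all $N$ for which $P_N$ lies in a given set with an algebraic characterization is eventually periodic. The set of powers of $2$ is not.
\end{proof}

\begin{rem}
We made no attempt to keep $d_1$ and $d_2$ small. Our results say nothing about cubic polynomials, whose characterization remains open.
\end{rem}

\section{CNS polynomials with dominant constant term}\label{sec:dom}

The polynomials \eqref{eq:p} have roots close to the unit circle, and this is what allows them to store large counters. We now show that the problem stays hard under the dominant condition if the degree is part of the input.

\begin{theorem}\label{th:dom}
It is $\PS$-complete to decide whether a monic polynomial satisfying \eqref{eq:dom} is a CNS polynomial. This remains true for irreducible polynomials with coefficients written in unary.
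\end{theorem}

For a large constant term, periodic solutions of \eqref{eq:rec} take only the values $0$ and $1$. This reduction is known from \cite{AR,ST}, and the method goes back to Hollander~\cite{H96}. It leads to recurrences
\begin{equation}\label{eq:thr}
u_m\in\{0,1\},\qquad u_m=1\iff\sum_{i=1}^dw_iu_{m-i}>0,
\end{equation}
which have also been studied as models of a neuron with memory (see {\it e.g.}~\cite{CTT}). We will let them imitate Boolean networks.

A \emph{network} is a map $F\colon\{0,1\}^n\to\{0,1\}^n$ given by
\[
F(x)_k=1\iff b_k+\sum_{j\ne k}a_{kj}x_j>0,
\]
where $a_{kj},b_k\in\{-1,0,1\}$, and for each $k$ at most two of the $a_{kj}$ are nonzero. Call a periodic orbit of $F$ \emph{quiet} if $x_1=0$ at each of its points. The first lemma is a standard clock argument.

\begin{lemma}\label{lem:net}
It is $\PS$-hard to decide whether a network has a quiet orbit.
\end{lemma}

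\begin{proof}
Fix a Turing machine deciding a language in polynomial space, and an input. Code the configurations by binary words of polynomial length $\ell$. The machine halts within $2^\ell-1$ steps. In polynomial time we can construct a circuit for a map $\sigma$ on $\{0,1\}^\ell$ which performs one step on codes of configurations and fixes the halting ones. Let $y_0$ be the initial configuration. For a bit $\varepsilon$, an integer $0\le t<2^\ell$, and $y\in\{0,1\}^\ell$, put
\[
f(\varepsilon,t,y)=\begin{cases}
(0,t+1,\sigma(y))&\text{if }t<2^\ell-1,\\
(0,0,y_0)&\text{if }t=2^\ell-1\text{ and }y\text{ is accepting},\\
(1,0,y_0)&\text{otherwise.}
\end{cases}
\]
Every periodic orbit of $f$ passes through a point with $(t,y)=(0,y_0)$. So $f$ has a periodic orbit with $\varepsilon=0$ throughout if and only if the input is accepted.

Compute $f$ by a circuit with $r\ge2$ layers, each of which reads only the preceding one. We use AND, OR, NOT, copy, and constant gates, all of which have the form allowed in a network. Feeding the last layer into the first gives a network $F$, in which we number the output bit $\varepsilon$ first.

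Along a periodic orbit of $F$, the contents $z(i)$ of the last layer at time $i$ satisfy $z(i+r)=f(z(i))$. Conversely, a periodic orbit $(z_i)$ of $f$ yields a periodic orbit of $F$: let layer $j$ at time $i$ carry the values which the circuit computes from $z_{\lfloor(i-j)/r\rfloor}$. Hence $F$ has a quiet orbit if and only if the input is accepted.
\end{proof}

\begin{lemma}\label{lem:burst}
Given a network $F$, one can compute in polynomial time integers $w_1,\ldots,w_d$, written in unary, with $w_1$ odd and $w_d=-1$, such that \eqref{eq:thr} has a nonzero periodic solution if and only if $F$ has a quiet orbit.
\end{lemma}

\begin{proof}
Put $A=4n+1$, $B=32n^3$, and $d=6B$. The \emph{slots}
\[
t_k=4(4n^3+2nk^2+k)\qquad(1\le k\le n)
\]
lie in $(B/2,B)$. Their nonzero differences are pairwise distinct. Indeed, the residue of $(t_k-t_j)/4$ modulo $2n$ determines $k-j$, and then $t_k-t_j$ determines $k+j$.

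For $3B<i\le6B$ put
\[
w_{4B}=1,\quad w_{4B-1}=0,\quad w_{4B-t_1}=w_{6B}=-1,\quad
w_{4B+t_k-t_j}=2a_{kj}\quad(j\ne k).
\]
For the other $i$ in this range put $w_i=0$ if $4\mid i$, and $w_i=-A$ otherwise. The positive weights in this range have indices below $5B$, and their sum is at most $A$. For $1\le i\le3B$ put
\[
w_1=3AB+1,\quad w_{t_k}=A+2b_k-1,\quad w_{t_k-1}=0,\quad w_{t_k-t_j}=0\quad(j<k).
\]
For the other $i\le3B$ put $w_i=-J$, where $J$ is the sum of all positive weights. In particular $w_i=-J$ for $B\le i\le3B$. Comparing residues modulo $4$, we see that
\begin{equation}\label{eq:slot}
\text{if }2\le t<B\text{ and }t\text{ is not a slot, then }w_t=-J\text{ or }w_{t-1}=-J.
\end{equation}

For $x\in\{0,1\}^n$ let $U(x)=\{0,1\}\cup\{t_k:x_k=1\}$. Let $I_x(t)=\sum_{m\in U(x)}w_{t-m}$, where $w_i=0$ for $i\notin[1,d]$. The definitions give
\begin{equation}\label{eq:I1}
I_x(4B)=1-x_1,\qquad I_x(t)=0\quad(t\ge7B).
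\end{equation}
For all $x,x'\in\{0,1\}^n$ they also give
\begin{equation}\label{eq:I2}
I_{x'}(t_k)+I_x(4B+t_k)=2\Big(b_k+\sum_{j\ne k}a_{kj}x_j\Big)-1+x_k ,
\end{equation}
which is positive if and only if $F(x)_k=1$. Moreover,
\begin{equation}\label{eq:I3}
I_x(t)\le0\qquad(t\ge B,\ t\ne4B).
\end{equation}
Indeed, for $t\le3B+1$ one of the terms $w_t,w_{t-1}$ equals $-J$. For $3B+1<t<6B$ with $t\ne4B$, one of them equals $-A$, while the positive terms have sum at most $A$. For $t\ge6B$ no term is positive.

Let $u$ be a nonzero periodic solution of \eqref{eq:thr}, and call $m$ a pulse if $u_m=1$. No two pulses have a distance $i$ with $w_i=-J$. Hence the pulses fall into \emph{bursts} of diameter less than $B$, and different bursts are more than $3B$ apart. Let $h$ be the first pulse of a burst. The earlier bursts contribute at least $-3AB$ to the sum in \eqref{eq:thr} at $m=h+1$, so $h+1$ is a pulse. By \eqref{eq:slot}, the burst is then of the form $h+U(x)$.

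The sum in \eqref{eq:thr} at $m=h$ is positive and comes only from earlier bursts. By \eqref{eq:I1} and \eqref{eq:I3}, one of these is $h-4B+U(y)$ with $y_1=0$. There is no room for another burst between the two. So after a shift the set of pulses is
\begin{equation}\label{eq:pulses}
\bigcup_{i\in\Z}\big(4Bi+U(x^{(i)})\big)
\end{equation}
with $x_1^{(i)}=0$ for all $i$. By \eqref{eq:I1} and \eqref{eq:I2} we have $x^{(i+1)}=F(x^{(i)})$. Thus $F$ has a quiet orbit.

Conversely, let $(x^{(i)})$ be a quiet orbit, and let $u$ be the indicator function of \eqref{eq:pulses}. We check \eqref{eq:thr} at $m=4Bi+t$ with $0\le t<4B$. For $t=0$ it follows from \eqref{eq:I1}, and for $t=1$ from the choice of $w_1$. At the slots it follows from \eqref{eq:I2}, at the other $t<B$ from \eqref{eq:slot}, and for $t\ge B$ from \eqref{eq:I3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dom}]
Given a network, take the weights from Lemma~\ref{lem:burst} and put $W=\sum|w_i|$. Let $p_0$ be the least power of $2$ with $p_0\ge2W$, and let $p=p_0-\sum_{i=1}^dw_ix^i$. This polynomial is monic and satisfies \eqref{eq:dom}. Hence it is expanding, and it is irreducible by Lemma~\ref{lem:irr}.

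Condition \eqref{eq:rec} says that $u_m=\lceil p_0^{-1}\sum w_iu_{m-i}\rceil$. For a periodic solution, $V=\max|u_m|$ satisfies $V\le\lceil V/2\rceil$, so $V\le1$ and $|\sum w_iu_{m-i}|<p_0$. Therefore \eqref{eq:rec} and \eqref{eq:thr} have the same periodic solutions. By Lemma~\ref{lem:crit}, $p$ is a CNS polynomial if and only if the network has no quiet orbit. Since $\PS$ is closed under complement, the result follows from Lemma~\ref{lem:net} and Proposition~\ref{prop:upper}.
\end{proof}

\section{Number systems in the rational integers}

We finally transfer the results of Section~\ref{sec:dom} to dimension one. Following Matula~\cite{M82}, a digit set $\D\subset\Z$ is \emph{basic} for the base $b$ if $(b,\D)$ is a number system with the finiteness property. Following de Bruijn~\cite{dB50}, a sequence $(d_k)_{k\ge0}$ of odd integers is \emph{basic} if every integer is uniquely a finite sum $\sum\varepsilon_kd_k2^k$ with $\varepsilon_k\in\{0,1\}$.

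If the sequence has period $s$, the sums $\sum_{k<s}\varepsilon_kd_k2^k$ form a complete residue system modulo $2^s$. The sequence is basic if and only if this set is basic for the base $2^s$. We specify such a sequence by listing one period.

\begin{theorem}\label{th:Z}
The following problems are $\PS$-complete.
\begin{itemize}
\item[(i)] Given a base $b$ and a list of digits $\D\subset\Z$, decide whether $\D$ is basic for $b$.
\item[(ii)] Given a periodic sequence of odd integers, decide whether it is basic.
\end{itemize}
Problem {\rm(i)} remains complete for $b=2h$ and $\D=\{0,\ldots,h-1\}+\{0,ah\}$, where $h$ is a power of $2$ and $a$ is odd. Problem {\rm(ii)} remains complete for periods of the form $1,\ldots,1,a$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:upper} applies to both problems; in (ii) the digit congruent to a given integer is found by determining $\varepsilon_0,\ldots,\varepsilon_{s-1}$ in turn. The two special cases correspond to each other under $h=2^{s-1}$. So it is enough to prove hardness for the special case of (i).

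Given a network, take the weights from Lemma~\ref{lem:burst} and put $W=\sum|w_i|$. Let $h$ be the least power of $2$ with $h\ge W+2$, and put
\[
b=2h,\qquad K=\sum_{i=1}^dw_ib^i,\qquad
\D'=\{1-h,\ldots,0\}\cup\{1-K,\ldots,h-K\}.
\]
These data can be computed in polynomial time. Since $b\mid K$, the set $\D'$ is a complete residue system modulo $b$. Its negative is $\{0,\ldots,h-1\}+\{0,ah\}$ with the odd number $a=K/h-1$, and negation preserves basic digit sets. By Lemmas~\ref{lem:net} and~\ref{lem:burst}, it remains to show that the backward division map of $(b,\D')$ has a nonzero periodic orbit if and only if \eqref{eq:thr} has a nonzero periodic solution.

For a sequence $u$ with values in $\{0,1\}$ put
\[
a_m=\sum_{i=1}^dw_iu_{m-i},\qquad
y_m=\sum_{j=1}^du_{m-j}\sum_{i=j}^dw_ib^{\,i-j}.
\]
Comparing the coefficients of each $u_{m-j}$ gives
\begin{equation}\label{eq:y}
y_m=(a_m-u_mK)+by_{m+1}.
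\end{equation}
Let $u$ be a nonzero periodic solution of \eqref{eq:thr}. Then $a_m-u_mK\in\D'$ for all $m$, and this digit is nonzero when $u_m=1$. So $(y_m)$ is a nonzero periodic orbit.

Conversely, let $(z_m)$ be a nonzero periodic orbit. We have $z_m=(s_m-u_mK)+bz_{m+1}$, where $-h<s_m\le h$, and where $u_m=1$ if $s_m>0$ and $u_m=0$ otherwise. By \eqref{eq:y}, the periodic integer sequence $c_m=z_m-y_m$ satisfies
\[
bc_{m+1}=c_m+a_m-s_m,\qquad|a_m-s_m|\le W+h\le b-2 .
\]
Hence $(b-1)\max|c_m|\le b-2$, so $c_m=0$ and $s_m=a_m$ for all $m$. Thus $u$ solves \eqref{eq:thr}. It is nonzero because the sequence $(y_m)=(z_m)$ is nonzero.
\end{proof}

\begin{rem}
In this reduction the base is polynomial, and the period logarithmic, in the size of the network. We do not know the complexity of (i) for a fixed base.
\end{rem}

\end{document}
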